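\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}

\newtheorem*{tmmain}{Main Theorem}
\newtheorem*{tmnl}{Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbG}{\mathbf{G}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}
\pagestyle{plain}
\title{Autoduality holds for weakly normal degenerations of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

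\begin{abstract}
We prove autoduality, in every characteristic and over any locally noetherian base, for degenerations of principally polarized abelian varieties with weakly normal fibers. We also prove it for all the stable semiabelic varieties in Alexeev's compactification of $A_g$, smoothable or not. Kass had treated one-parameter degenerations to stable semiabelic varieties in characteristic zero. The main step is a necessary and sufficient condition for the Picard scheme of a degeneration with reduced special fiber to be semiabelian, and hence to agree with the identity component of the N\'eron model.
\end{abstract}

\maketitle

This paper extends the autoduality theorem for degenerate abelian varieties to all characteristics and to a much larger class of degenerations. Let $X$ be a torsor under an abelian variety $G$, and let $L$ be a line bundle on $X$ that defines a principal polarization. Write $\tau_x$ for translation by $x$. Classical autoduality says that
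\begin{equation}\label{Eqn: Phi}
\phi_L\colon G\to \Pic^0(X),\qquad x\mapsto \tau_x^*L\otimes L^{-1},
\end{equation}
is an isomorphism. Moreover, $\Pic^0(X)$ is the whole group $\Pic^\tau(X)$ of numerically trivial line bundles.

Kass \cite{kass} proved that \eqref{Eqn: Phi} remains an isomorphism when $X$ degenerates, over a discrete valuation ring of residue characteristic $0$, to one of the stable semiabelic varieties of Alexeev--Nakamura \cite{AN} or to a compactified Jacobian of a nodal curve. He left open the case of positive residue characteristic. We settle that case, and we show that the only property of the degenerate fibers that is needed is weak normality (which in characteristic $0$ means seminormality).

\begin{tmmain}[Autoduality]
Let $S$ be a locally noetherian scheme, $X/S$ a proper flat scheme with an action of a semiabelian scheme $G/S$, and $L$ a line bundle on $X$. Assume one of the following.
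\begin{enumerate}
\item[(A)] The geometric fibers of $X/S$ are weakly normal, and over each generic point of $S$ the fiber is a torsor under the corresponding fiber of $G$, principally polarized by $L$.
\item[(B)] The geometric fibers of $(G,X,L)$ are periodic polarized stable semiabelic varieties of degree $1$.
\end{enumerate}
Then $\Pic^0(X/S)=\Pic^\tau(X/S)$, and $\phi_L\colon G\to\Pic^\tau(X/S)$ is an isomorphism of group schemes.
\end{tmmain}

This is Corollary~\ref{Co: Main}. The terms in (B) are defined in Section~\ref{Section: Degenerate}. That case covers the universal family over Alexeev's moduli stack $\overline{AP}_g$ over $\bbZ$ \cite{alexeev}, including the extra components \cite{alexeevextra} whose general points are not limits of abelian pairs. Case (A) has a version in which no group is assumed to act (Corollary~\ref{Co: NoAction}). We also obtain autoduality in every characteristic for compactified Jacobians, fine or coarse, of reduced curves with planar singularities (Corollary~\ref{Co: Jacobian}).

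Besides Kass's theorem, the closest earlier results are the following. For fine compactified Jacobians, autoduality is due, for various classes of curves, to Esteves--Gagn\'e--Kleiman \cite{EGK}, Arinkin \cite{arinkin}, Esteves--Rocha \cite{ER}, and Melo--Rapagnetta--Viviani \cite{MRV}. Alexeev--Nakamura computed the cohomology of the structure sheaf for their explicit degenerations \cite[Theorem~4.3]{AN}. Alexeev studied $\phi_L$ and its relation to infinite covers in \cite[Section~4]{alexeev}, and our treatment of (B) rests on his structure theory. Arinkin--Fedorov \cite{AF} studied $\Pic^\tau$ for a class of degenerate abelian schemes with integral fibers in characteristic $0$. Recently Chung \cite{chung} showed in all characteristics that a special fiber which is nodal in codimension one forces the Picard variety of the generic fiber to have semiabelian reduction. He points out that the relative Picard scheme need not be smooth, which obstructs a comparison with the N\'eron model. For abelian varieties we prove:

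\begin{tmnl}[Comparison]
Let $X$ be proper and flat over the spectrum $S$ of a discrete valuation ring. Assume that the generic fiber is a torsor under an abelian variety and that the geometric special fiber $X_0$ is reduced, with weak normalization $X_0^w$. Then $\Pic^0(X/S)$ is a semiabelian scheme if and only if
\[
H^1(X_0,\calO)\to H^1(X_0^w,\calO)
\]
is injective. In that case it is the identity component of the N\'eron model of its generic fiber.
\end{tmnl}

This is part of Theorem~\ref{Theorem: Comparison}. The plan of deducing autoduality from a comparison with the N\'eron model is Kass's. He obtains the comparison from a rational resolution of $X$ and from the theory of Du Bois singularities. In our setting $X$ need not have rational singularities, even in characteristic $0$ (Remark~\ref{Remark: Sharp}), and we do not resolve it.

The main difficulty is to bound $h^1(X_0,\calO)$ in characteristic $p$. We compare $X$ with K\"unnemann's semistable model $Y$, to which it is related only by a birational map. The part of $H^1(X_0,\calO)$ on which Frobenius is bijective comes from \'etale covers, and these pass to $Y$ by purity. The part on which Frobenius is nilpotent consists of sections of the sheaves $\calO/\calO^{p^e}$. Weak normality makes such a section visible at the generic points of $X_0$, and we carry its values from there to $Y$ along chains of projective lines. This last argument is modeled on Gabber's treatment of $R$-equivalence over regular local rings \cite[Appendix~B]{KS}.

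We do not treat nonreduced fibers, nor, apart from compactified Jacobians, groups with a unipotent part. Kass's comparison theorem allows both in characteristic $0$, so our results contain his autoduality theorem but not his comparison theorem. Remark~\ref{Remark: Wild} describes an obstruction that appears for additive reduction in characteristic $p$.

\section*{Notation and conventions}
Schemes are locally noetherian, and $k$ is an algebraically closed field of characteristic $p\ge0$. A \textbf{proper variety} is a connected, reduced, proper $k$-scheme. A \textbf{semiabelian scheme} is a smooth separated group scheme whose geometric fibers are extensions of abelian varieties by tori. A \textbf{trait} is the spectrum of a discrete valuation ring.

Let $X/S$ be proper and flat, with geometric fibers that are proper varieties. Then $\Pic(X/S)$ is an algebraic space, and the fiberwise numerically trivial classes form an open subgroup $\Pic^\tau(X/S)$ of finite type \cite[Sections~8.3, 8.4]{BLR}. We write $\Pic^0(X/S)$ for the subfunctor of classes that lie fiberwise in the identity component. The Lie algebra of $\Pic(X/S)$ is the first direct image of $\calO_X$. Over $k$, when $p>0$, its $p$-operation is the action of Frobenius $F$.

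The \textbf{weak normalization} $V^w\to V$ of a proper variety is the largest universal homeomorphism through which the normalization factors. If $p=0$ it is the seminormalization. If $p>0$, then $\calO_{V^w}$ consists of the rational functions $h$ with $h^{p^e}\in\calO_V$ for some $e$. Its formation commutes with extension of $k$. We call $V$ \textbf{weakly normal} if $V^w=V$; such a $V$ is reduced by convention, and it is seminormal. For seminormal $V$ we have $\Pic(V\times\bbA^1)=\Pic(V)$ \cite{traverso}. Hence the Picard scheme of $V$ contains no $\bbG_a$, and $\Pic^0(V)_{\red}$ is semiabelian.

\section{The Picard scheme and the N\'eron model}\label{Section: Comparison}
Here we prove the comparison theorem in the following form.

\begin{tm}[Comparison]\label{Theorem: Comparison}
Let $S=\Spec R$ be a trait with fraction field $K$. Let $X/S$ be proper and flat, with $X_K$ a torsor under an abelian variety $A$ of dimension $g$, and with reduced geometric special fiber $X_0$. Let $N$ be the N\'eron model of $\Pic^0(X_K)$. The following are equivalent.
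\begin{enumerate}
\item The map $H^1(X_0,\calO)\to H^1(X_0^w,\calO)$ is injective.
\item $\Pic^0(X_0)$ is a semiabelian variety.
\item $A$ has semiabelian reduction, and the identity of the generic fiber extends to an isomorphism $\Pic^0(X/S)\cong N^0$.
\end{enumerate}
If $X_0$ is weakly normal, then these conditions hold and $\Pic^\tau(X/S)=\Pic^0(X/S)$.
\end{tm}

\subsection{Bounding a Picard scheme}
The first lemma reduces questions about families to questions about fibers. It uses the familiar device of the density of torsion points.

\begin{lm}\label{Lemma: Smooth}
Let $X/S$ be proper and flat over any base, with geometric fibers that are proper varieties. Then $\Pic^\tau(X/S)$ is separated. If $\Pic^0(X_s)$ is semiabelian, then $\Pic(X/S)$ is smooth over $S$ along $\Pic^0(X_s)$.
\end{lm}
\begin{proof}
For separatedness we may assume that $S$ is a trait. We must show that a fiberwise numerically trivial line bundle $E$ which is trivial on the generic fiber is trivial. A generator of the free rank $1$ module $H^0(X,E)$ has nonzero restriction to the special fiber. On each integral curve in that fiber it vanishes identically or nowhere. By connectedness it vanishes nowhere.

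For smoothness it suffices to prove flatness. By the local criterion and a faithfully flat base change, we may assume that $S$ is the spectrum of an Artin local ring $(R',\mathfrak m)$ with residue field $k$. Let $U$ be an affine open subscheme of $\Pic^0(X/S)$, and lift $U_k$ to a smooth affine $R'$-scheme $U'$. The inclusion $U_k\to U'$ extends to a morphism $U\to U'$, which is a closed immersion.

Let $f$ be in its ideal, and suppose $f\in\mathfrak m^j\calO(U')$. The class of $f$ in $(\mathfrak m^j/\mathfrak m^{j+1})\otimes_k\calO(U_k)$ vanishes at each point of $U(k)$ that lifts to $U(R')$. Points of finite order $n$ invertible in $k$ lift, because $\mu_n$-torsors lift from $X_k$ to $X$. These points are dense in a semiabelian variety, so $f\in\mathfrak m^{j+1}\calO(U')$. By induction $f=0$, and $U=U'$.
\end{proof}

Suppose $p>0$ and let $q=p^e$. For a $k$-scheme $V$ put
\[
\calF_q(V)=H^0(V,\calO_V/\calO_V^{\,q}),\qquad
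\calF_\times(V)=H^0(V,\calO_V^*/\calO_V^{*p}),
\]
where the quotients are Zariski sheaves. The letter $\calF$ denotes any one of these functors, and statements about $\calF$ are to be ignored when $p=0$. If $V$ is a proper variety, the long exact cohomology sequences give
\begin{equation}\label{Eqn: F}
\calF_q(V)=\ker\bigl(F^e\colon H^1(V,\calO)\to H^1(V,\calO)\bigr),\qquad
\calF_\times(V)=\Pic(V)(k)[p].
\end{equation}
The description of $\calO_{V^w}$ shows:
\begin{equation}\label{Eqn: Generic}
\text{if $t\in\calF(V)$ vanishes at all generic points, then $t$ maps to $0$ in $\calF(V^w)$.}
\end{equation}

For the rest of this subsection, fix a semiabelian variety $G_0$ of dimension $g$ over $k$, with maximal torus $T$ of rank $r$ and abelian quotient $B$. We consider the following condition on the \'etale cohomology of a proper variety $V$:
\begin{equation}\label{Eqn: Etale}
|H^1(V,\bbZ/\ell)|\le \ell^{\,r}\,|H^1(B,\bbZ/\ell)|\quad\text{for every prime $\ell$, including $\ell=p$.}
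\end{equation}

\begin{lm}\label{Lemma: Count}
Let $V$ be a proper variety satisfying \eqref{Eqn: Etale}.
\begin{enumerate}
\item[(a)] If $p>0$ and $\dim\calF_q(V)\le\dim\calF_q(B)$ for all $q$, then $h^1(V,\calO)\le g$.
\item[(b)] Suppose that $|\calF_\times(V)|\le|\calF_\times(B)|$, and that $\Pic^0(V)_{\red}$ is semiabelian and contains a semiabelian subvariety $H$ isogenous to $G_0$. Then $\Pic^\tau(V)_{\red}=H$.
\end{enumerate}
\end{lm}
\begin{proof}
Decompose $H^1(V,\calO)$ into the parts where $F$ is bijective and nilpotent. By the Artin--Schreier sequence and \eqref{Eqn: F},
\[
h^1(V,\calO)=\dim_{\mathbf F_p}H^1(V,\bbZ/p)+\dim_k\calF_q(V)\qquad(q\gg0).
\]
The same formula holds for $B$, so $h^1(V,\calO)\le r+\dim B=g$. This is (a).

In (b), the hypotheses say that $\Pic^\tau(V)(k)$ has no more $\ell$-torsion than $H(k)$. This follows from the Kummer sequence for $\ell\ne p$ and from \eqref{Eqn: F} for $\ell=p$. As $H(k)$ is divisible, it is a direct summand, so $\Pic^\tau(V)(k)/H(k)$ is torsion-free. But $\Pic^\tau(V)_{\red}/H$ is an extension of a finite group by a semiabelian variety, so it must be trivial.
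\end{proof}

A \textbf{toric bundle} is a $G_0$-variety $G_0\times^TZ$, where $Z$ is a proper normal toric variety under a quotient torus of $T$. We call a proper variety $V$ with a $G_0$-action \textbf{periodic} if there is an equivariant \'etale torsor $\widetilde V\to V$, under a group $\Lambda\cong\bbZ^r$, with the following two properties.
\begin{itemize}
\item The orbit closures $V_\delta\subset\widetilde V$ are toric bundles and form a locally finite cover of $\widetilde V$.
\item Ordered by inclusion, they form the face poset of a locally finite decomposition of $\bbR^r$ into polytopes, or the opposite poset.
\end{itemize}

\begin{lm}\label{Lemma: Periodic}
Let $V$ be periodic.
\begin{enumerate}
\item[(a)] Each of the functors $H^i(-,\calO)$, $H^1(-,\bbZ/\ell)$, $\calF$ takes the projections $V_\delta\to B$ and the inclusions $V_{\delta'}\subset V_\delta$ to isomorphisms.
\item[(b)] $V$ satisfies \eqref{Eqn: Etale}.
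\item[(c)] If $V$ is weakly normal, then $\calF(V)\to\calF(V_\delta)\cong\calF(B)$ is injective for each $\delta$.
\end{enumerate}
\end{lm}
\begin{proof}
A proper normal toric variety $Z$ has $H^i(Z,\calO)=0$ for $i>0$, and its Picard group is torsion-free. Pullback along $V_\delta\to B$ is therefore bijective on $H^i(-,\calO)$ and on torsion line bundles. The Kummer and Artin--Schreier sequences and \eqref{Eqn: F} give the claim for the other functors. An inclusion $V_{\delta'}\subset V_\delta$ is equivariant, so it covers a translation of $B$. This proves (a).

Let $Q$ be a $\bbZ/\ell$-torsor on $V$ that is trivial on one $V_\delta$. By (a) it is trivial on all of them. Its sets of sections over the $V_\delta$ form a local system on the poset of orbit closures. The nerve of this poset is $\bbR^r$, so there is a compatible family of sections. The union of their images in $Q\times_V\widetilde V$ is closed. Since each $V_\delta\cap V_{\delta'}$ is a union of orbit closures, the $\ell$ translates of this closed set are disjoint, and they cover. Thus $Q$ is trivial on $\widetilde V$ and comes from $\Hom(\Lambda,\bbZ/\ell)$. This proves (b).

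If $t\in\calF(V)$ vanishes on one $V_\delta$, it vanishes on all of them by (a). A $\Lambda$-torsor over a field is trivial, so $t$ vanishes at the generic points of $V$. Now (c) follows from \eqref{Eqn: Generic}.
\end{proof}

\subsection{Passing between two models}
In this subsection $R$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k$ of characteristic $p>0$. We need two properties of $\calF$.

\begin{enumerate}
\item[(P1)] Let $D$ be regular, integral and locally essentially of finite type over $k$. Then $\calF(D)$ injects into $\calF(k(D))$, and its image consists of the elements that extend over each point of codimension $1$.
\item[(P2)] For a field $\kappa\supset k$, pullback identifies $\calF(\kappa)$ with $\calF(\bbP^n_\kappa)$.
\end{enumerate}
Property (P1) holds for $\calF_q$ because $\calO_D/\calO_D^{\,q}$ is a locally free $\calO_D^{\,q}$-module of finite rank. It holds for $\calF_\times$ because the local rings of $D$ are factorial. Property (P2) holds because $H^1(\bbP^n_\kappa,\calO)=0$ and $\Pic(\bbP^n_\kappa)$ is torsion-free.

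Let $X$ be an integral proper flat $R$-scheme with reduced special fiber $X_0$, and fix $t\in\calF(X_0)$. Let $Y$ be a regular integral scheme, locally essentially of finite type over $R$, with the same function field as $X$. A \textbf{regular vertical divisor} is a regular prime divisor $D\subset Y$ on which $\pi$ vanishes.

Since $X$ is proper, $Y\dashrightarrow X$ is defined at the generic point of such a $D$ and induces a rational map $D\dashrightarrow X_0$. Since $X_0$ is proper, this map is defined in codimension $1$ on $D$. By (P1), the pullback of $t$ extends uniquely to an element $t_D\in\calF(D)$. We write $t_D(y)\in\calF(\kappa(y))$ for its value at $y\in D$.

\begin{pr}\label{Prop: Special}
For each $y\in Y$ lying over the closed point of $\Spec R$, there is an element $t_y\in\calF(\kappa(y))$ with the following properties.
\begin{enumerate}
\item[(a)] $t_D(y)=t_y$ for every regular vertical divisor $D$ through $y$.
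\item[(b)] If $\eta$ is a generic point of $X_0$ and $\calO_{X,\eta}$ dominates $\calO_{Y,y}$, then $t(\eta)$ is the image of $t_y$ in $\calF(\kappa(\eta))$.
\end{enumerate}
\end{pr}
\begin{proof}
We may assume that $Y$ is local with closed point $y$. Put $\kappa=\kappa(y)$ and $d=\dim Y$. The exceptional divisor $E\cong\bbP^{d-1}_\kappa$ of the blow-up of $y$ is a regular vertical divisor. By (P2), $t_E$ is the pullback of a unique element of $\calF(\kappa)$, and this is our $t_y$.

We first claim that if $d=2$ and $D_1,D_2$ are regular vertical divisors meeting transversally at $y$, then
\begin{equation}\label{Eqn: Surface}
t_{D_1}(y)=t_{D_2}(y).
\end{equation}
By elimination of indeterminacy on regular surfaces \cite[Theorem~26.1]{lipman}, finitely many blow-ups of closed points turn $Y\dashrightarrow X$ into a morphism. At each stage, the strict transforms of $D_1$ and $D_2$ are the ends of a chain whose other members are copies of $\bbP^1_\kappa$, and in which consecutive members meet transversally at a $\kappa$-point. Indeed, blowing up a node of the chain inserts one more $\bbP^1_\kappa$, and any other blow-up replaces the chain by an isomorphic strict transform. The final chain maps to $X_0$. By (P2) the pullback of $t$ has the same value at all $\kappa$-points of each line, and \eqref{Eqn: Surface} follows.

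We now prove (a). It is clear when $d=1$. For $d\ge2$, the strict transform $D'$ of $D$ is regular and meets $E$ transversally in a hyperplane $\bbP^{d-2}_\kappa$. Let $z$ be the generic point of this hyperplane. The local ring of the blow-up at $z$ has dimension $2$, so $t_{D'}(z)=t_E(z)$ by \eqref{Eqn: Surface}. By (P1), $t_{D'}$ is the pullback of $t_D$. Hence $t_D(y)$ and $t_y$ have the same image in $\calF(\kappa(z))$. The map $\calF(\kappa)\to\calF(\kappa(z))$ is injective by (P1) and (P2), which proves (a).

For (b), note that $\calO_{X,\eta}$ is a discrete valuation ring with uniformizer $\pi$. By the dimension formula, its residue field has transcendence degree $d-1$ over $\kappa$. Blow up $y=y_0$, let $y_1$ be the center of the valuation on the blow-up, localize at $y_1$, and repeat. By the theorem of Zariski and Abhyankar on such valuations \cite[Proposition~3]{abhyankar}, the local ring at $y_n$ equals $\calO_{X,\eta}$ for some $n$. Then $t_{y_n}=t(\eta)$. Part (a), applied to the exceptional divisor through $y_{i+1}$, shows that $t_{y_{i+1}}$ is the image of $t_{y_i}$ for each $i$.
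\end{proof}

\subsection{Proof of the comparison theorem}
We use K\"unnemann's form of Mumford's construction \cite[Theorems~3.5 and 4.6]{kunnemann}; see also the erratum in \cite[5.8]{kunnemann2}. Let $A$ be an abelian variety over the fraction field of a complete discrete valuation ring with residue field $k$. After a finite extension, $A$ extends to a semiabelian scheme $G$ and has a regular projective flat model $Y$ with these properties:
\begin{itemize}
\item The special fiber $Y_0$ is a reduced divisor with strict normal crossings.
\item $Y_0$ is a periodic $G_0$-variety, associated with a $\Lambda$-periodic triangulation of $\bbR^r$. Its closed strata are the isomorphic images of the toric bundles $V_\delta$, and its dual complex is the real torus $\Delta=\bbR^r/\Lambda$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{Theorem: Comparison}]
The fiber $X_0$ is connected by Zariski's connectedness theorem. The subfunctor $\Pic^0(X/S)$ is open, since it is obtained from $\Pic^\tau(X/S)$ by removing components of the special fiber.

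Clearly (3) implies (2). If (2) holds, then $\Pic^0(X/S)$ is smooth and separated by Lemma~\ref{Lemma: Smooth}. It is therefore a scheme \cite[Th\'eor\`eme~4.B]{anantharaman}. A semiabelian scheme with abelian generic fiber is the identity component of the N\'eron model \cite[Section~7.4, Proposition~3]{BLR}. As $A$ is isogenous to $\Pic^0(X_K)$, we obtain (3).

The remaining assertions concern only $X_0$, so we may extend $R$. We assume that $R$ is complete with uniformizer $\pi$ and residue field $k$, that $X_K=A$, and that $G$ and $Y$ exist as above. The scheme $X$ is normal, because its generic fiber is normal and its special fiber is reduced. Let $Y_i$ be the components of $Y_0$.

\smallskip
\emph{Step 1: $X_0$ satisfies \eqref{Eqn: Etale}.}
The map $Y\dashrightarrow X$ is defined outside a subset of codimension at least $2$. By purity of the branch locus it induces a map $H^1(X,\bbZ/\ell)\to H^1(Y,\bbZ/\ell)$. This map is injective, because a generically trivial torsor on a normal scheme is trivial. By proper base change, $H^1(X_0,\bbZ/\ell)$ injects into $H^1(Y_0,\bbZ/\ell)$. Now apply Lemma~\ref{Lemma: Periodic}(b).

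\smallskip
\emph{Step 2: the kernel of the map}
\begin{equation}\label{Eqn: Transfer}
\calF(X_0)\to\calF(Y_1)\cong\calF(B),\qquad t\mapsto t_{Y_1},
\end{equation}
\emph{maps to zero in $\calF(X_0^w)$.}
By Proposition~\ref{Prop: Special}(a) and (P1), $t_{Y_i}$ and $t_{Y_j}$ agree on every component of $Y_i\cap Y_j$. Restriction to such a component is bijective by Lemma~\ref{Lemma: Periodic}(a). Since $Y_0$ is connected, $t_{Y_1}=0$ implies $t_{Y_i}=0$ for all $i$, and so $t_y=0$ for all $y\in Y_0$.

Because $Y$ is proper, the local ring of $X$ at each generic point of $X_0$ dominates some $\calO_{Y,y}$. Proposition~\ref{Prop: Special}(b) shows that $t$ vanishes at all these generic points, and \eqref{Eqn: Generic} applies. Note that \eqref{Eqn: Transfer} is a homomorphism, and that it is $k$-linear for $\calF=\calF_q$.

\smallskip
\emph{Step 3: (1) implies (2).}
By (1), the homomorphism $\Pic^0(X_0)\to\Pic^0(X_0^w)$ has finite kernel, so $\Pic^0(X_0)_{\red}$ is semiabelian. If $p=0$ we are done. If $p>0$, then (1), \eqref{Eqn: F} and Step~2 show that \eqref{Eqn: Transfer} is injective for every $\calF_q$. By Step~1 and Lemma~\ref{Lemma: Count}(a), $h^1(X_0,\calO)\le g$. On the other hand $\dim\Pic^0(X_0)\ge g$, by semicontinuity of fiber dimension along the identity section of $\Pic(X/S)$. Hence $\Pic^0(X_0)$ is smooth.

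\smallskip
\emph{Step 4: the weakly normal case.}
If $X_0=X_0^w$, then (1) holds. Thus $\Pic^0(X_0)=N^0_k$, which is isogenous to $G_0$. By Step~2, \eqref{Eqn: Transfer} is injective for $\calF_\times$. Lemma~\ref{Lemma: Count}(b) now shows that $\Pic^\tau(X_0)$ is connected.

\smallskip
It remains to prove that (2) implies (1), so assume (2). If $p=0$, the universal homeomorphism $X_0^w\to X_0$ induces a bijection on $H^1(-,\mu_n)$ for all $n$. The kernel of $\Pic^0(X_0)\to\Pic^0(X_0^w)$ is then a torsion-free algebraic subgroup of a semiabelian variety. It is therefore trivial, and (1) follows.

Suppose $p>0$. The fiber $Y_0$ is weakly normal, so what we have proved gives
\begin{equation}\label{Eqn: Both}
\Pic^0(X/S)=N^0=\Pic^0(Y/S).
\end{equation}
In particular, $H^1(X,\calO)$ and $H^1(Y,\calO)$ are the same lattice in $H^1(A,\calO)$.

\smallskip
\emph{Step 5: $H^*(Y,\calO)$ is a free $R$-module, generated as an algebra in degree $1$.}
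The complex $\bigoplus_i\calO_{Y_i}\to\bigoplus_{i<j}\calO_{Y_i\cap Y_j}\to\cdots$ resolves $\calO_{Y_0}$ and carries the Alexander--Whitney product. Translations act trivially on $H^*(B,\calO)$. Lemma~\ref{Lemma: Periodic}(a) therefore gives a multiplicative spectral sequence
\[
E_2^{a,b}=H^a(\Delta,k)\otimes H^b(B,\calO)\Longrightarrow H^{a+b}(Y_0,\calO).
\]
The $E_2$ page is an exterior algebra on $g$ classes of total degree $1$. These classes survive because $h^1(Y_0,\calO)=g$, so the sequence degenerates. Thus $H^*(Y_0,\calO)$ is generated in degree $1$, and $h^i(Y_0,\calO)=\binom gi=h^i(A,\calO)$. The claim follows from cohomology and base change and Nakayama's lemma.

\smallskip
\emph{Step 6: $X$ and $Y$ have the same local ring at some generic points of their special fibers.}
Let $\omega$ generate $H^0(Y,\omega_{Y/S})=\Hom(H^g(Y,\calO),R)$. By Step~5 and the equality of lattices, some product of $g$ classes in $H^1(X,\calO)$ pairs with $\omega$ to a unit, under Serre duality on $A$. Hence $\omega/\pi$ does not belong to $H^0(X,\omega_{X/S})=\Hom(H^g(X,\calO),R)$.

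Here $\omega_{X/S}$ is the dualizing sheaf. It is reflexive and equals $\Omega^g_{X/S}$ on the smooth locus. So there is a generic point $\eta$ of $X_0$ at which $\omega$ is not divisible by $\pi$. Let $y$ be the image of $\eta$ under $X\dashrightarrow Y$. As $\pi$ is a uniformizer at $\eta$, we have $\pi\notin\mathfrak m_y^2$, and so $Y/S$ is smooth at $y$. The pullback of $\omega$ generates $\Omega^g_{X/S}$ at $\eta$, so $X\dashrightarrow Y$ is \'etale there. Consequently $y$ is the generic point of some $Y_i$, and $\calO_{Y,y}=\calO_{X,\eta}$.

\smallskip
\emph{Step 7: conclusion.}
Let $W$ be the normalization of the closure of the graph of $X\dashrightarrow Y$, and let $W_j$ be the reduced components of its special fiber. By \eqref{Eqn: Both}, the Poincar\'e bundle of $A$ extends to universal bundles on $X\times_SN^0$ and $Y\times_SN^0$. Their pullbacks to the normal scheme $W\times_SN^0$ differ by a Cartier divisor of the form $\sum n_j\,(W_j\times N^0_k)$. Restricting to the identity section of $N^0$ shows that $\sum n_jW_j$ is principal. The two pullbacks are therefore isomorphic.

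Let $Z$ be the normalization of the $W_j$ corresponding to the valuation ring of Step~6. We have shown that the two maps
\[
\Lie N^0_k=H^1(X_0,\calO)\to H^1(Z,\calO),\qquad
\Lie N^0_k=H^1(Y_0,\calO)\to H^1(Z,\calO)
\]
coincide. The first factors through $H^1(X_0^w,\calO)$, because $Z$ is normal and dominates a component of $X_0$.

Let $\xi\in\Lie N^0_k$ map to zero in $H^1(X_0^w,\calO)$. A power of the Frobenius of $X_0$ factors through $X_0^w$, so $\xi$ is killed by a power of the $p$-operation. Thus $\xi\in\calF_q(Y_0)$ for some $q$. It vanishes on $Z$, hence at the generic point of $Y_i$, hence on $Y_i$ by (P1). Lemma~\ref{Lemma: Periodic}(c) gives $\xi=0$.
\end{proof}

\begin{rmk}\label{Remark: Sharp}
Condition (1) is not automatic, even when $A$ has good reduction. For $p\ne2,3$, the plane cubic $y^2=x^3+\pi^6$ has a generic fiber with good reduction, but $\Pic^0(X_0)=\bbG_a$.

On the other hand, weak normality of $X_0$ does not force $X$ to have rational singularities. Let $R=k[[\pi]]$ with $p=0$. Take an abelian variety $A_0/k$ of dimension $g\ge3$ and a divisor $D\subset A_0$ whose only singular point has multiplicity $m\ge g+2$. Let $X$ be the blow-up of $A_0\times S$ in the ideal $(I_D,\pi^m)$. If $f$ is a local equation of $D$, then $X$ has charts $fu=\pi^m$ and $f=\pi^mv$. The fiber $X_0$ is Cohen--Macaulay with normal crossings in codimension $1$, so it is weakly normal. The second chart contains a hypersurface singularity of multiplicity $m>\dim X$, which is not rational.
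\end{rmk}

\begin{rmk}\label{Remark: Wild}
For every $p>0$ there is an abelian variety with additive reduction such that no regular proper model satisfies $\Pic^0(X/S)\cong N^0$. (We make no claim about the existence of regular models.)

Let $R=k[[\pi]]$, and let $R'$ be its normalization in a Galois extension with group $\Gamma=(\bbZ/p)^2$. Let $E/k$ be an elliptic curve with a point $e$ of order $p$. For each subgroup $\Gamma_i$ of order $p$, let $B_i$ be the kernel of the sum map $E^{\Gamma/\Gamma_i}\to E$. The point $b\in\prod B_i$ with all coordinates $e$ is $\Gamma$-invariant. Every element of $\Gamma$ acts trivially on some $B_i$, so translation by $b$ defines a free action of $\bbZ/p$ on $Z'=(\prod B_i\times\Spec R')/\Gamma$. The quotient $Z$ is a proper model of an abelian variety $A$. Inertia has no invariants on the rational $\ell$-adic Tate module of $A$ for $\ell\ne p$, so $N^0_k$ is unipotent.

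By purity, $Z'\to Z$ induces a connected \'etale $\bbZ/p$-cover of any regular proper model $X$ of $A$. Then $H^1(X_0,\bbZ/p)\neq0$. Hence $F$ is not nilpotent on $H^1(X_0,\calO)$, and $\Pic^0(X_0)$ is not unipotent.
\end{rmk}

\section{Autoduality for families of degenerate abelian varieties}\label{Section: Degenerate}
Here we prove the Main Theorem. We begin with the consequence of the comparison theorem that needs no group action.

\begin{co}\label{Co: NoAction}
Let $X/S$ be proper and flat with weakly normal geometric fibers, and suppose that the fibers over the generic points of $S$ are torsors under abelian varieties. Then $\Pic^\tau(X/S)=\Pic^0(X/S)$, and this group space is smooth and separated with semiabelian fibers.

If $S$ is a trait and $L_K$ is a principal polarization of the $A$-torsor $X_K$, then $\phi_{L_K}$ extends to an isomorphism from the identity component of the N\'eron model of $A$ onto $\Pic^\tau(X/S)$.
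\end{co}
\begin{proof}
Every point $s\in S$ is the image of the closed point of a trait whose generic point maps to a generic point of $S$. Thus $X_s$ is geometrically connected, and $\Pic^\tau(X_s)$ is semiabelian by Theorem~\ref{Theorem: Comparison}. Lemma~\ref{Lemma: Smooth} gives the first assertion. The second follows from Theorem~\ref{Theorem: Comparison} and the N\'eron mapping property.
\end{proof}

We turn to varieties that need not be smoothable. Let $G_0$, $T$, $B$, $g$ be as in Section~\ref{Section: Comparison}, and let $M$ be the character lattice of $T$. A \textbf{stable semiabelic variety} \cite[1.1.5]{alexeev} is a seminormal proper variety $P$ of dimension $g$ on which $G_0$ acts with finitely many orbits and with connected, reduced stabilizers contained in $T$.

As Alexeev notes, such a $P$ is weakly normal. To see this, let $x'$ be a closed point of the normalization lying over $x\in P$. The stabilizer of $x$ is smooth and connected, so it fixes $x'$. The orbit of $x'$ therefore maps isomorphically onto that of $x$. As there are finitely many orbits, $P^w\to P$ is an isomorphism on all residue fields, and it is an isomorphism by seminormality. In particular, Corollary~\ref{Co: NoAction} extends Kass's theorem on stable semiabelic varieties to every discrete valuation ring.

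Let $L$ be an ample line bundle on $P$. We call $(G_0,P,L)$ a \textbf{periodic polarized stable semiabelic variety} if the following hold.
\begin{itemize}
\item $P$ is periodic, and the group $\Lambda$ of the cover $\widetilde P\to P$ is a subgroup of finite index in $M$.
\item The pullback $\widetilde L$ has a $T$-linearization such that the actions of $x\in T$ and $\lambda\in\Lambda$ on $\widetilde L$ have commutator $\lambda(x)$.
\end{itemize}
A closed orbit $O\subset P$ is a $B$-torsor, and the \textbf{degree} is $[M:\Lambda]\cdot h^0(O,L|_O)$.

By \cite[Sections~4.3, 5.2, 5.3]{alexeev}, this is the structure of a polarized stable semiabelic variety whose complex of polytopes is a periodic decomposition of $M\otimes\bbR$. This is Alexeev's ``infinite periodic case''. The geometric points of $\overline{AP}_g$ are of this kind and have degree $1$.

\begin{pr}\label{Prop: SSAV}
If $(G_0,P,L)$ is a periodic polarized stable semiabelic variety, then $\Pic^\tau(P)$ is a semiabelian variety and $\phi_L\colon G_0\to\Pic^\tau(P)$ is an isogeny. If the degree is $1$, then $\phi_L$ is an isomorphism.
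\end{pr}
\begin{proof}
The morphism $\phi_L$ maps $G_0$ to the semiabelian variety $\Pic^0(P)_{\red}$ and preserves the identity, so it is a homomorphism. Its composition with restriction to a closed orbit $O$ is the projection $G_0\to B$ followed by the polarization defined by $L|_O$.

We next compute $T\cap\ker\phi_L$. Let $R'$ be a finite local $k$-algebra and let $x\in T(R')$. The linearization trivializes the pullback of $\tau_x^*L\otimes L^{-1}$ to $\widetilde P_{R'}$, and $\lambda\in\Lambda$ multiplies this trivialization by $\lambda(x)^{\pm1}$. The scheme $\widetilde P$ is reduced and connected with proper components, so $H^0(\widetilde P_{R'},\calO)=R'$. Hence $\phi_L(x)$ is trivial exactly when $\lambda(x)=1$ for all $\lambda\in\Lambda$. That is, $T\cap\ker\phi_L$ is the Cartier dual of $M/\Lambda$.

It follows that $\ker\phi_L$ is finite, and that it is trivial in degree $1$. By Lemma~\ref{Lemma: Periodic}(b) and (c), we may apply Lemma~\ref{Lemma: Count} to $P$ with $H=\phi_L(G_0)$. Part (b) gives $\Pic^\tau(P)_{\red}=\phi_L(G_0)$, which has dimension $g$. The group $\Pic^\tau(P)$ is reduced, by part (a) if $p>0$ and by Cartier's theorem if $p=0$.
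\end{proof}

\begin{co}[Autoduality]\label{Co: Main}
Under hypothesis (A) or (B) of the Main Theorem, $\phi_L\colon G\to\Pic^\tau(X/S)$ is an isomorphism of group schemes.
\end{co}
\begin{proof}
First we show that $\phi_L$ is an isomorphism on geometric fibers. In case (B) this is Proposition~\ref{Prop: SSAV}. In case (A) we may pull back to a trait whose generic point maps to a generic point of $S$. There $G$ is the identity component of the N\'eron model of $G_K$. The morphism $\phi_L$ agrees generically with the isomorphism of Corollary~\ref{Co: NoAction}, so the two are equal.

Since $G$ is flat over $S$, the fiberwise criterion \cite[17.9.5]{EGA} shows that $\phi_L$ is an isomorphism of algebraic spaces.

Finally, we have $\phi_L(x+y)=\tau_y^*\phi_L(x)\otimes\phi_L(y)$. So $\phi_L$ is a homomorphism provided that $G$ acts trivially on $\Pic^\tau(X/S)$. This can be checked over Artin local rings with algebraically closed residue field. Over such a ring the connected group $G$ fixes the torsion sections of invertible order, because they form \'etale subgroups. By the argument of Lemma~\ref{Lemma: Smooth}, the products of these sections with $G$ are schematically dense in $G\times_S\Pic^\tau(X/S)$. The action is therefore trivial.
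\end{proof}

\section{Autoduality for fine and coarse compactified Jacobians}
Here we treat compactified Jacobians. For nodal curves we use the comparison theorem. For other planar singularities the generalized Jacobian is not semiabelian, and we instead reduce to the fine case of \cite{MRV}, adapting Kass's use of rational singularities.

Let $C/S$ be a flat projective family of connected reduced curves with planar singularities, and let $J^0=\Pic^0(C/S)$. A \textbf{numerical polarization} $\psi$ assigns a real number $\psi_D$ to each subcurve $D$ of each geometric fiber. It is required to be additive, to be compatible with specialization, and to take an integer value $\chi$ on the whole fiber. A rank $1$ torsion-free sheaf $I$ with $\chi(I)=\chi$ is \textbf{semistable} if $\chi(I|_D/\text{torsion})\ge\psi_D$ for all $D$. The slope semistability used in \cite{kass} is a special case.

We use the following results from \cite[Theorems~A--C]{FPV}. The stack $\calJ$ of semistable sheaves has a good moduli space $\overline J$, the \textbf{compactified Jacobian}. It is proper and flat over $S$, it is projective \'etale locally on $S$, and its geometric fibers are connected and reduced. The stack $\calJ$ is regular if $C/S$ is versal. Like any good moduli space, $\overline J$ commutes with base change. It is \textbf{fine} if no $\psi_D$ with $D$ a nonempty proper subcurve is an integer.

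\subsection{Local structure}
Let $C_0/k$ be a single curve with a numerical polarization. It lies in a versal family over a smooth connected $k$-scheme $S'$, whose general fiber is smooth. After passing to an \'etale neighborhood, choose one section through the smooth locus of each component of $C_0$, and arrange that their sum is relatively ample. Giving each section the weight of its component extends $\psi$ to the family. In particular, $\overline J_0$ is the special fiber of a family of compactified Jacobians over a trait, with smooth generic curve.

\begin{pr}\label{Prop: JacobianSing}
\begin{enumerate}
\item[(a)] If $C_0$ is nodal, then $\overline J_0$ is weakly normal.
\item[(b)] In general there is a fine compactified Jacobian $\overline J{}'_0$ of $C_0$, with $\calJ'_0\subset\calJ_0$, such that the induced morphism $\rho_0\colon\overline J{}'_0\to\overline J_0$ satisfies $R\rho_{0*}\calO=\calO$.
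\end{enumerate}
\end{pr}
\begin{proof}
By \cite[Theorem~A]{CKV}, when $C_0$ is nodal each completed local ring of $\overline J_0$ at a closed point is the ring of invariants of a torus acting on a ring
\[
Q=k[[u_1,v_1,\dots,u_n,v_n,w_1,\dots,w_m]]/(u_1v_1,\dots,u_nv_n).
\]
Suppose $p=0$. A reduced ring is seminormal when each solution of $x^3=y^2$ has the form $(z^2,z^3)$, and $z$ is then unique \cite{swan}. The ring $Q$ has this property, and by uniqueness so does its ring of invariants.

Suppose $p>0$. Then $Q$ is Frobenius split, and so is its ring of invariants, which is a direct summand. In a Frobenius split ring, a fraction $h$ whose $p$th power is in the ring is itself in the ring, as one sees by applying the splitting to $h^p$. In both cases weak normality descends from the completions, which proves (a).

For (b), work over $S'$ and perturb the weights slightly and generically, keeping their sum fixed. This gives an open substack $\calJ'\subset\calJ$ with fine moduli space $\overline J{}'$, and $\overline J{}'$ is smooth over $k$. The morphism $\rho\colon\overline J{}'\to\overline J$ is proper, and it is an isomorphism over the locus of smooth curves. It is thus a resolution of singularities.

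The stack $\calJ$ is smooth over $k$ and its stabilizers are tori. By the slice theorem \cite{AHR}, $\overline J$ is \'etale locally the quotient of a representation of a torus, which is a normal toric variety. A toric resolution has no higher direct images of $\calO$. Over a perfect field these direct images are independent of the resolution \cite[Theorem~1]{CR}. Hence $R\rho_*\calO=\calO$. Both $\overline J$ and $\overline J{}'$ are flat over $S'$, so this equality passes to the fiber.
\end{proof}

\subsection{The autoduality isomorphism}
We define the autoduality map as in \cite{EGK,MRV}. Let $\calI$ be the universal sheaf on $C\times_S\calJ$, and let $\mathcal D$ denote the determinant of cohomology along $C$. For a family $E$ of line bundles of multidegree $0$, consider
\[
\mathcal D(\calI\otimes E)^{-1}\otimes\mathcal D(\calI).
\]
If a sheaf $I$ has indecomposable summands $I_1,\dots,I_c$, then its automorphism group $\bbG_m^c$ acts on this line bundle with weights $\chi(I_j)-\chi(I_j\otimes E)=0$. The bundle therefore descends to the good moduli space \cite[Theorem~10.3]{alper}, and we obtain a morphism
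\[
\beta\colon J^0\to\Pic(\overline J/S).
\]

\'Etale locally we can write $E=\calO(\sum n_is_i)$ with sections $s_i$ of the smooth locus of $C$. Then $\beta(E)$ is the class of $\bigotimes(s_i^*\calI)^{-n_i}$. This formula shows that $\beta$ is a homomorphism. It also shows that $\alpha^*\circ\beta$ is the identity whenever an Abel map $\alpha\colon x\mapsto \mathfrak m_x\otimes L$ is defined. For a smooth curve, $\beta$ is thus the classical autoduality isomorphism.

\begin{co}[Autoduality]\label{Co: Jacobian}
For every $C/S$ and $\psi$ as above, $\beta$ is an isomorphism from $J^0$ onto $\Pic^0(\overline J/S)$. If the fibers of $C/S$ are nodal, then also $\Pic^0(\overline J/S)=\Pic^\tau(\overline J/S)$.
\end{co}
\begin{proof}
Since $J^0$ is flat over $S$, the fiberwise criterion for open immersions \cite[17.9.5]{EGA} reduces us to a single curve $C_0/k$.

Suppose that $C_0$ is nodal, and extend it with its polarization to a smoothing over a trait. By Proposition~\ref{Prop: JacobianSing}(a) and Theorem~\ref{Theorem: Comparison}, $\Pic^\tau$ of the resulting family of compactified Jacobians is the identity component of the N\'eron model of its generic fiber. The same is true of the semiabelian scheme $J^0$. As $\beta$ is an isomorphism on generic fibers, it is an isomorphism onto $\Pic^\tau$.

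In general, take $\rho_0$ as in Proposition~\ref{Prop: JacobianSing}(b). By the projection formula, $\rho_0^*\colon\Pic^0(\overline J_0)\to\Pic^0(\overline J{}'_0)$ is a monomorphism. The composition $\rho_0^*\circ\beta$ is the autoduality map of the fine compactified Jacobian $\overline J{}'_0$, which is an isomorphism by \cite[Theorem~C]{MRV}. Hence $\rho_0^*$ and $\beta$ are both isomorphisms.
\end{proof}

\end{document}
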